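\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\HAck}{\mathbf{F}_{\omega^\omega}}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\Weak}{Weak}

\begin{document}

\title{Tight Size Bounds for Universal Insertion Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An \emph{insertion grammar} of size $(n,\ell,r)$ grows words by inserting at most $n$ letters at a time between a left context of length at most $\ell$ and a right context of length at most $r$.
A size is \emph{universal} if its grammars yield every recursively enumerable language under an inverse morphism and a weak coding.
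A sequence of results beginning in 1998 reduced the smallest known universal size to $(2,2,2)$.
We determine all universal sizes.

First, we prove that $(1,2,1)$, $(2,2,0)$, and their mirror images are universal, and that these four are exactly the minimal universal sizes.
Second, we prove that for each size, testing whether a grammar generates a word of a given regular language is solvable in polynomial time, hyper-Ackermann-complete, or undecidable, and we give the exact boundaries.
Finally, we prove that if the morphisms are replaced by a quotient with a regular language, then no coordinate of $(2,2,2)$ can be lowered, however large the other two are.
\end{abstract}

\section{Introduction}

This paper concerns a model of computation whose only operation is to add letters to a word.
An \emph{insertion grammar}, introduced by Galiukschov~\cite{Gal} under the name \emph{semicontextual grammar}, has finitely many starting words and finitely many rules $uv \to uxv$.
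The model originated in linguistics, and its operation later became a basic primitive in the theory of DNA computing~\cite{KT,PRS}.
Since nothing is ever erased or overwritten, these grammars generate only context-sensitive languages.

This limitation disappears if the generated words may be filtered and decoded.
Mart\'{\i}n-Vide, P\u{a}un, and Salomaa~\cite{MPS} proved that every recursively enumerable language is obtained from the language of an insertion grammar by an inverse morphism followed by a weak coding.
Their contexts $u$ and $v$ have length up to~7, and they asked whether smaller rules suffice.
Mutyam, Krithivasan, and Reddy~\cite{MKR} lowered the bound to~5, and Onodera~\cite{Ono} and Kari and Sos\'{\i}k~\cite{KS} lowered it to~3.

Rules are now usually measured by their \emph{size} $(n,\ell,r)$, which bounds the lengths of $x$, $u$, and $v$ separately.
The best previous result is due to Verlan, Fernau, and Kuppusamy~\cite{VFK}, who prove that size $(2,2,2)$ suffices under each of three decodings: an inverse morphism and a weak coding, an intersection with a strictly 2-testable language and a weak coding, or a left or right quotient by a regular language.
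In the other direction, grammars with $\ell,r \leq 1$ generate only context-free languages~\cite{PRS}.
Between these results lie the grammars that have a context of length at least two, but insert single letters or see at most one letter on the other side.
To our knowledge, none of these sizes had been proved universal or non-universal.

The problem should not be confused with the corresponding one for systems that also delete letters~\cite{KT,PRS} or coordinate their rules through an external control~\cite{PV}.
Very small rules are universal in those settings.
Here every letter ever written remains in the way of later steps, and any rule may be applied wherever and whenever its context is present.

\subsection{Our results}

We settle every remaining size.
In Section~\ref{sec:positive} we prove that $(1,2,1)$ and $(2,2,0)$ are universal under the first two decodings (Theorem~\ref{thm:universal}).
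Thus single-letter insertions suffice, and so do one-sided contexts.
The least known value of $n+\ell+r$ drops from~6 to~4, which is optimal.

In Section~\ref{sec:negative} we prove that the two restrictions cannot be combined.
A grammar of size $(1,\ell,0)$ cannot yield even $\{a^jb^j : j \geq 0\}$, and it is decidable whether it generates a word of a given regular language (Theorem~\ref{thm:decidable}).
This \emph{filtering problem} is nevertheless complete for the hyper-Ackermannian class $\HAck$ once $\ell \geq 2$ (Theorem~\ref{thm:hard}).
Table~\ref{tab:results} shows the resulting classification (Theorem~\ref{thm:classification}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{| l | c | c |}
\hline
Size $(n,\ell,r)$ & Universal & Filtering problem \\
\hline
$\max(\ell,r) \leq 1$ & no (known) & polynomial time \\
$\max(\ell,r) \geq 2$, $\min(\ell,r) = 0$, $n = 1$ & no & $\HAck$-complete \\
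all other sizes & yes & undecidable \\
\hline
\end{tabular}
\caption{The three classes of sizes. The minimal sizes in the last class are $(1,2,1)$, $(1,1,2)$, $(2,2,0)$, and $(2,0,2)$.}
\label{tab:results}
\end{table}

The third decoding behaves differently.
If any of $n$, $\ell$, $r$ is less than~2, then $\{a^{4^k} : k \geq 0\}$ is not a regular quotient of the generated language (Theorem~\ref{thm:quotient}).
So for quotients, the size obtained in~\cite{VFK} is the unique minimal one.

\section{Definitions}

Section~\ref{sec:words} fixes notation and states the facts about subwords that we use.
Section~\ref{sec:grammars} defines insertion grammars and universality.
Section~\ref{sec:pipelines} defines \emph{pipelines}, the intermediate model behind our constructions.

\subsection{Words and subwords}
\label{sec:words}

The empty word is $\eps$.
A \emph{weak coding} is a morphism sending each letter to a letter or to $\eps$, and $\pi_\Sigma$ is the weak coding that keeps the letters of $\Sigma$ and erases all others.
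A language is \emph{local} if it is specified by the allowed first letters, last letters, and pairs of adjacent letters; such a language is strictly 2-testable.
The \emph{left quotient} of $L$ by $R$ is $\{w : zw \in L \text{ for some } z \in R\}$, and the \emph{right quotient} is defined symmetrically.

We write $x \sqsubseteq y$, and call $x$ a \emph{subword} of $y$, if $x$ is obtained from $y$ by deleting letters.
A sequence of words $w_0,w_1,\dots$ is \emph{bad} if there are no $i<j$ with $w_i \sqsubseteq w_j$.
Higman's lemma~\cite{Hig} states that every bad sequence over a finite alphabet is finite.

Let $F_{\omega^\omega}$ be the function at level $\omega^\omega$ of the fast-growing hierarchy.
The class $\HAck$ consists of the problems solvable in time $F_{\omega^\omega}(e(m))$ on inputs of length $m$, for some multiply-recursive function $e$.
It is unchanged by allowing non-determinism or an elementary increase in running time, and the time bound is itself computable within such a bound~\cite{Sch}.
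Problems hard for $\HAck$ are not primitive recursive.
We use the following form of the length function theorem of Schmitz and Schnoebelen.

\begin{theorem}[\cite{SS}; see also~\cite{Sch}]
\label{thm:length}
There is a multiply-recursive function $e$ such that every bad sequence $w_0,w_1,\dots,w_N$ over $p$ letters with $|w_j| \leq j+1$ for all $j$ satisfies $N \leq F_{\omega^\omega}(e(p))$.
\end{theorem}

\subsection{Insertion grammars}
\label{sec:grammars}

An \emph{insertion grammar} $\mathcal{G}$ over a finite alphabet $V$ consists of a finite set of \emph{axioms} in $V^*$ and a finite set of \emph{rules} $(u,x,v)$ with $u,v \in V^*$ and $x \in V^+$.
Such a rule permits the steps $puvq \Rightarrow puxvq$ for all $p,q \in V^*$.
A \emph{derivation} is a sequence of steps, and $L(\mathcal{G})$ is the set of all words derivable from axioms, including the axioms themselves.
Letters are never removed, so we follow individual occurrences of letters through a derivation.
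A pair of adjacent occurrences is a \emph{site}.

For $n \geq 1$ and $\ell,r \geq 0$, the grammar has \emph{size} $(n,\ell,r)$ if every rule satisfies $|x| \leq n$, $|u| \leq \ell$, and $|v| \leq r$.
It is \emph{anchored} if every rule satisfies $u \neq \eps$ and $|uv| \geq 2$.

A size is \emph{universal} if every recursively enumerable language has the form $g(h^{-1}(L(\mathcal{G})))$ for a grammar $\mathcal{G}$ of that size, a morphism $h$, and a weak coding~$g$.
The \emph{filtering problem} for a size asks, given a grammar $\mathcal{G}$ of that size and a finite automaton for a language $R$, whether $L(\mathcal{G}) \cap R \neq \emptyset$.
Reversing all words shows that neither notion is affected by exchanging $\ell$ and $r$.

\subsection{Pipelines}
\label{sec:pipelines}

A \emph{pipeline} $\mathcal{P}$ is a family of finite transducers indexed by a finite alphabet $S$ of \emph{cells}.
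Formally, it has a finite message alphabet $M$, a finite state set $Q$, an initial state $q_s$ for each $s \in S$, a set of final states, and a set of transitions
$$\Delta \subseteq Q \times (M \cup \{\eps\}) \times (M \cup \{\eps\}) \times Q.$$
A transition $t = (q,m,m',q')$ starts in $q$, ends in $q'$, and has input $\inp(t) = m$ and output $\out(t) = m'$.
We assume that $\Delta$ contains the \emph{idle} transition $(q,\eps,\eps,q)$ for every state $q$.
A \emph{run} of $s$ is a non-empty path of transitions from $q_s$ to a final state, and $T_s$ is the set of pairs of input and output words of these runs.
Every finite family of rational relations on $M^*$ can be presented in this way.

A \emph{row} is a word $s_1 \cdots s_k \in S^+$.
Put $y_0 = \eps$.
The row is \emph{weakly accepted} if there are pairs $(x_i,y_i) \in T_{s_i}$ with $x_i \sqsubseteq y_{i-1}$ for $1 \leq i \leq k$, and \emph{accepted} if there are such pairs with $x_i = y_{i-1}$.
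So each cell feeds the next, and weak acceptance allows messages to be lost on the way.
The sets of accepted and weakly accepted rows are $\Acc(\mathcal{P})$ and $\Weak(\mathcal{P})$.

\section{Simulating Pipelines by Insertion}
\label{sec:simulation}

Here we prove that rules of size $(1,2,0)$ can execute a pipeline on the rows generated by another grammar, and that lost messages are the only errors that can go unnoticed.

\begin{theorem}
\label{thm:simulation}
Let $\mathcal{P}$ be a pipeline with cells $S$, and let $\mathcal{G}_0$ be an anchored grammar over $S$ of size $(n,\ell,r)$ with $\ell \geq 2$.
One can construct in polynomial time an anchored grammar $\mathcal{G}$ of size $(n,\ell,r)$ and an automaton for a regular language $R$ such that
$$L(\mathcal{G}_0) \cap \Acc(\mathcal{P}) \;\subseteq\; \pi_S(L(\mathcal{G}) \cap R) \;\subseteq\; L(\mathcal{G}_0) \cap \Weak(\mathcal{P}).$$
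\end{theorem}

A step $ab \Rightarrow abc$ can carry information from $a$ across $b$ to $c$, and a sweep of such steps carries it across a whole word.
The difficulty is that each sweep must cross all the letters left by earlier sweeps.
These come from the same finite alphabet, so the two letters of a site must somehow show which is the current messenger and which is an obsolete one.

We handle this by marking every site as open or closed.
The mark is the sum of two bits, one stored on each side of the site, so an inserted letter can give any marks to the two sites it creates although its neighbors never change.
This way of splitting a label is used by Hescott, Malchik, and Winslow~\cite[Lemma~3.2]{HMW} to convert context-free grammars into integer-pair grammars.
In our setting the inserted letter does not see its right neighbor, so a rule can enforce only one of the two new marks.
That turns out to be enough to keep messages in order.

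The proof has three parts.
First, we prove that generating a row and executing it cannot interfere (Lemma~\ref{lem:phases}).
Second, we define $\mathcal{G}$ and prove the left inclusion (Lemma~\ref{lem:complete}).
Third, we prove the right inclusion (Lemma~\ref{lem:sound}).

Let $\mathcal{G}_0$ be a grammar over $S$, let $W$ be an alphabet disjoint from $S$, and let $z \in W$.
An \emph{extension} of $\mathcal{G}_0$ is obtained by writing $z$ in front of every axiom and adding \emph{new} rules of the form $(ab,c,\eps)$ with $a,c \in W$ and $b \in S \cup W$.
The rules of $\mathcal{G}_0$ are called \emph{old}.

\begin{lemma}
\label{lem:phases}
If $\mathcal{G}$ is an extension of an anchored grammar $\mathcal{G}_0$, then $L(\mathcal{G})$ is the set of words derivable from $zL(\mathcal{G}_0)$ using only new rules.
\end{lemma}

\begin{proof}
All such words are clearly in $L(\mathcal{G})$.
For the converse, we claim that in a word of $L(\mathcal{G})$, no letter of $W$ lies to the right of a site in $SS$.
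This holds for the axioms.
When an old rule $(u,x,v)$ is applied, $uv$ contains a site in $SS$, so no letter of $W$ follows it.
All sites created lie in $uxv$, and the claim is preserved.
When a new rule $(ab,c,\eps)$ is applied, no site in $SS$ precedes $a$.
So none precedes $c$, and none is created.

Now suppose that a new step inserting $c$ is immediately followed by an old step with context $uv$.
By the claim, $uv$ lies to the right of $c$.
So the two steps act on disjoint parts of the word and can be exchanged.
Repeating this moves all old steps to the front.
These insert nothing before $z$, since $u \neq \eps$, and so derive a word of $zL(\mathcal{G}_0)$.
\end{proof}

We now define the extension used for Theorem~\ref{thm:simulation}.
The letters of $W$ are the quadruples
$$c = (\lambda(c), t(c), f(c), \rho(c)) \in \{0,1\} \times \Delta \times \{0,1\} \times \{0,1\}.$$
We say that $c$ \emph{carries} the transition $t(c)$ and is \emph{valid} if $f(c) = 1$.
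For $s \in S$, put $\lambda(s) = \rho(s) = 0$.
A site $ab$ is \emph{open} if $\rho(a) + \lambda(b)$ is odd, and \emph{closed} otherwise.
Let $z = (0,t_0,0,1)$ for some idle transition $t_0$.

Say that a transition $t'$ \emph{may follow} $t$ if $t'$ starts where $t$ ends and at least one of $\inp(t)$ and $\inp(t')$ is $\eps$.
The second condition places separators between messages, a standard defense against duplication errors~\cite{CFP}.
The new rules are all $(ab,c,\eps)$ with $a,c \in W$ and $b \in S \cup W$ that satisfy the following:

\begin{enumerate}
\item The site $ab$ is open and the site $bc$ is closed.
\item If $b \in S$, then $\inp(t(c)) = \out(t(a))$, and $c$ is valid exactly when $t(c)$ starts in $q_b$.
\item If $b \in W$, then $t(c) = t(a)$, and $c$ is valid exactly when $b$ is valid and $t(c)$ may follow $t(b)$.
\end{enumerate}

Every word derived from $zs_1 \cdots s_k$ by these rules has the form
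$$Z_0\, s_1 Z_1\, s_2 Z_2 \cdots s_k Z_k$$
with \emph{blocks} $Z_i \in W^*$.
We always have $Z_0 = z$, since an insertion requires two letters on its left.
Let $W_F$ be the set of valid letters whose transitions end in final states, and let $R = z(SW^*W_F)^+$.

\begin{lemma}
\label{lem:complete}
If $s_1 \cdots s_k$ is accepted, then the new rules derive a word of $R$ from $zs_1 \cdots s_k$.
\end{lemma}

\begin{proof}
\textbf{Aligning the runs.}
Take runs of $s_1,\dots,s_k$ witnessing acceptance.
We pad them to a common length $m \geq 1$, so that the $i$th run is $t_{i,1},\dots,t_{i,m}$ and
$$\inp(t_{i,j}) = \out(t_{i-1,j}) \qquad (1 \leq i \leq k,\ 1 \leq j \leq m),$$
where $t_{0,j} = t_0$.
Suppose that the sequences numbered $0,\dots,i-1$ are already aligned.
The outputs of sequence $i-1$ and the inputs of run $i$ agree once their $\eps$ entries are dropped, so they can be made identical by adding $\eps$ entries.
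Add idle transitions accordingly, in the first case to all of the sequences $0,\dots,i-1$ at the same position.
When all runs are aligned, add an idle transition between every two consecutive transitions of every sequence.
Then $t_{i,j+1}$ may follow $t_{i,j}$ for all $i$ and $j<m$.

\textbf{Sweeping.}
We perform $m$ sweeps, each inserting one letter after every letter other than the initial $z$.
For $k=2$ the first two sweeps are as follows, with the latest letter in bold:
\begin{gather*}
z\, s_1\, \bm{c_1}\, s_2 \\
z\, s_1\, c_1\, s_2\, \bm{c_2} \\
z\, s_1\, \bm{c_1'}\, c_1\, s_2\, c_2 \\
z\, s_1\, c_1'\, c_1\, \bm{c_2'}\, s_2\, c_2 \\
z\, s_1\, c_1'\, c_1\, c_2'\, s_2\, \bm{c_3'}\, c_2 \\
z\, s_1\, c_1'\, c_1\, c_2'\, s_2\, c_3'\, c_2\, \bm{c_4'}
\end{gather*}

In general, let the word before sweep $j$ be $zb_1 \cdots b_p$, and put $c_0 = z$.
For $e = 1,\dots,p$ in turn, insert a letter $c_e$ using the context $c_{e-1}b_e$.
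If $b_e$ lies in $s_iZ_i$, set
$$\lambda(c_e) = \rho(b_e), \qquad t(c_e) = t_{i,j}, \qquad \rho(c_e) = 1 - \lambda(b_{e+1}),$$
with $\rho(c_p)$ arbitrary, and let $f(c_e)$ be as the rules prescribe.
The site $zb_1 = zs_1$ is open, so the choice of bits gives Condition~1 at each step.
Condition~2 holds by alignment.
Condition~3 holds because all letters inserted into one block during the sweep carry the same transition.

After the first sweep, $Z_i$ is a single valid letter carrying $t_{i,1}$.
In each later sweep, the new last letter of $Z_i$ is inserted directly after the previous last letter.
So by induction, the last letter of $Z_i$ after sweep $j$ is valid and carries $t_{i,j}$.
After sweep $m$, the word is in $R$.
\end{proof}

An arbitrary derivation need not consist of orderly sweeps.
Sweeps may overlap or stop halfway, and an open site may be used many times.
The next lemma covers all such behavior.

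\begin{lemma}
\label{lem:sound}
If the new rules derive a word of $R$ from $zs_1 \cdots s_k$, then $s_1 \cdots s_k$ is weakly accepted.
\end{lemma}

\begin{proof}
Fix the derivation.
In a step $ab \Rightarrow abc$, call $a$ the \emph{source} and $b$ the \emph{parent} of $c$.

\textbf{Extracting runs.}
Let $d_{i,1},\dots,d_{i,m_i}$ be the letters that are at some time the last letter of $Z_i$, in order of insertion.
In particular, $m_0 = 1$ and $d_{0,1} = z$.
For $i \geq 1$, the parent of $d_{i,1}$ is $s_i$ and the parent of $d_{i,j+1}$ is $d_{i,j}$.
Since the final word is in $R$, we have $d_{i,m_i} \in W_F$.
Applying Condition~3 backwards shows that every $d_{i,j}$ is valid.
So $t(d_{i,1}),\dots,t(d_{i,m_i})$ is a run of $s_i$ in which each transition may follow the previous one.
Let $x_i$ and $y_i$ be its input and output, and let $y_0 = \out(t_0) = \eps$.
It remains to prove $x_i \sqsubseteq y_{i-1}$ for a fixed $i \geq 1$.

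\textbf{Tracing messages.}
Give each letter $c$ of $Z_i$ an \emph{index} $\ind(c)$ when it is inserted.
If its parent is $s_i$, then its source is the current last letter $d_{i-1,j}$ of $Z_{i-1}$, and we put $\ind(c) = j$.
Otherwise its parent is in $Z_i$.
Then so is its source $a$, because $a \in W$, and we put $\ind(c) = \ind(a)$.
By Conditions~2 and~3,
\begin{equation}
\label{eq:trace}
\inp(t(c)) = \out(t(d_{i-1,\ind(c)})).
\end{equation}

\textbf{Messages stay in order.}
We claim that the following holds at all times.
\begin{quote}
If $a$ is in $Z_i$ and forms an open site with its right neighbor, then $\ind(a) \geq \ind(d)$ for every letter $d$ of $Z_i$ to the right of $a$.
\end{quote}
Only an insertion into $Z_i$ can affect the claim.
If the parent of the inserted letter $c$ is $s_i$, then $c$ becomes the first letter of $Z_i$ and its index is at least every index assigned so far.
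So the claim is preserved.

Otherwise the step is $ab \Rightarrow abc$ with $a$ and $b$ in $Z_i$ and $ab$ open.
Nothing changes for letters to the right of $c$.
The claim holds for $c$, because $\ind(c) = \ind(a)$ and it held for $a$.
It holds vacuously for $b$, because $bc$ is closed.
Finally, let $a'$ be a letter of $Z_i$, equal to $a$ or to its left, that forms an open site with its right neighbor.
That site is unchanged, the only new letter to the right of $a'$ is $c$, and $\ind(a') \geq \ind(a) = \ind(c)$.
This proves the claim.

\textbf{No message is read twice.}
Put $\varphi(j) = \ind(d_{i,j})$.
When $d_{i,j+1}$ is inserted, its source forms an open site with $d_{i,j}$.
So $\varphi(j+1) \geq \varphi(j)$ by the claim.
If moreover $\inp(t(d_{i,j})) \neq \eps$, then $\inp(t(d_{i,j+1})) = \eps$, and~\eqref{eq:trace} forces $\varphi(j+1) > \varphi(j)$.
So $\varphi$ is strictly increasing on the positions with non-empty input.
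By~\eqref{eq:trace}, it embeds $x_i$ into $y_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
The extension $\mathcal{G}$ has $8|\Delta|$ new letters, and its new rules insert one letter after a left context of length exactly two.
So it is anchored, has size $(n,\ell,r)$, and can be constructed in polynomial time, as can an automaton for $R$.
New steps do not change the image of a word under $\pi_S$.
The two inclusions now follow from Lemmas~\ref{lem:phases}, \ref{lem:complete}, and~\ref{lem:sound}.
\end{proof}

\section{Positive Results for Small Sizes}
\label{sec:positive}

We apply Theorem~\ref{thm:simulation} twice, beginning with universality.

\begin{theorem}
\label{thm:universal}
Let $L \subseteq \Sigma^*$ be recursively enumerable.
For each of the sizes $(1,2,1)$ and $(2,2,0)$, there are a grammar $\mathcal{G}$ of that size, a morphism $h$, a weak coding $g$, and a local language $K$ such that
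$$L = g(h^{-1}(L(\mathcal{G}))) = \pi_\Sigma(L(\mathcal{G}) \cap K).$$
These can be computed from a Turing machine accepting $L$.
\end{theorem}

The simulation has no means of preventing losses, so we rule them out by counting.
The first cells of a row create $N$ messages, the last cells must consume $N$ messages, and the cells in between preserve length.
Checking a budget in this way is familiar from lower bounds for lossy channels~\cite{CS,KaS}, and Schmitz and Zetzsche~\cite{SZ} use a pushdown to certify that a lossy computation was exact.
Matching the two numbers is the only task for which we need more than size $(1,2,0)$.
We first prove that an arbitrary regular filter may be used.

\begin{lemma}
\label{lem:filter}
Let $\mathcal{G}$ be an anchored grammar over $V$ of size $(n,\ell,r)$ with $\ell \geq 2$, let $R \subseteq V^*$ be regular, and let $\Sigma \subseteq V$.
One can construct a grammar $\mathcal{G}'$ of the same size, a morphism $h$, a weak coding $g$, and a local language $K$ with
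$$\pi_\Sigma(L(\mathcal{G}) \cap R) = g(h^{-1}(L(\mathcal{G}'))) = \pi_\Sigma(L(\mathcal{G}') \cap K).$$
\end{lemma}

\begin{proof}
Append a new letter $\#$ to each axiom.
The result is an anchored grammar generating $L(\mathcal{G})\#$.
Take a complete deterministic automaton for $R$ with state set $D$, initial state $d_0$, final states $D_F$, and transition function $\delta$.
Let $\mathcal{G}'$ be the extension with new alphabet $D$, first letter $d_0$, and new rules $(da,\delta(d,a),\eps)$ for $d \in D$ and $a \in V$.

By Lemma~\ref{lem:phases}, the words of $L(\mathcal{G}')$ are those derived by new rules from some $d_0a_1 \cdots a_m\#$ with $a_1 \cdots a_m \in L(\mathcal{G})$.
By induction on $j$, any letter inserted after $a_j$ equals $d_j = \delta(d_{j-1},a_j)$.
Let $K = (DV)^*D_F\#$, which is local.
Then $L(\mathcal{G}') \cap K$ consists exactly of the words
$$d_0\,a_1\,d_1 \cdots a_m\,d_m\,\# \quad\text{with}\quad a_1 \cdots a_m \in L(\mathcal{G}) \cap R.$$
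So $\pi_\Sigma(L(\mathcal{G}') \cap K) = \pi_\Sigma(L(\mathcal{G}) \cap R)$.

On the alphabet $(D \times V) \cup (D_F \times \{\#\})$, define $h(d,a) = da$ and $g(d,a) = \pi_\Sigma(a)$, so that $g = \pi_\Sigma \circ h$.
A word of $L(\mathcal{G}')$ contains exactly one $\#$, at its end, and therefore lies in the image of $h$ if and only if it lies in $K$.
This gives the remaining equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take a Turing machine for $L$ with one tape, infinite to the right.
Let $\square \notin \Sigma$ be its blank, $p_0$ its initial state, and $p_{\rm acc}$ its accepting state.
Let $M$ consist of its tape symbols and states.
Writing the state in front of the scanned symbol, the moves of the machine become length-preserving replacements $pa \to bp'$ and $cpa \to p'cb$.
If $p_0w\square^j$ can be rewritten to a word containing $p_{\rm acc}$, then $w \in L$.
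Conversely, if $w \in L$, this is possible for all large $j$.

\textbf{The pipeline.}
Let $S' = \{I,C,E\} \cup \Sigma$ and $S = S' \cup \{A_0,A_1,B_0,B_1\}$.
Let $\mathcal{P}$ have the rational relations in Table~\ref{tab:cells}, and put
$$Y = \{A_0,A_1\}^*\; I\, \Sigma^*\, C^* E\; \{B_0,B_1\}^*.$$
Call $A_0$ and $A_1$ the \emph{$A$-cells}, and $B_0$ and $B_1$ the \emph{$B$-cells}.
A row is \emph{balanced} if it has equally many of each kind.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{| c | l | c |}
\hline
Cell & Action on the input word & Change in length \\
\hline
$A_0$, $A_1$ & append $\square$ & $+1$ \\
$I$ & replace an initial $\square$ by $p_0$ & $0$ \\
$a \in \Sigma$ & replace the leftmost $\square$ by $a$ & $0$ \\
$C$ & apply one move of the machine & $0$ \\
$E$ & copy a word containing $p_{\rm acc}$ & $0$ \\
$B_0$, $B_1$ & delete the last letter & $-1$ \\
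\hline
\end{tabular}
\caption{The cells used for Theorem~\ref{thm:universal}. A cell has no run on an input to which its action does not apply.}
\label{tab:cells}
\end{table}

For each of the two sizes we give an anchored grammar $\mathcal{G}_0$ over $S$ such that:
\begin{enumerate}
\item[(i)] Every row in $L(\mathcal{G}_0) \cap Y$ is balanced.
\item[(ii)] For every $y \in I\Sigma^*C^*E$ and $N \geq 2$, some row of $L(\mathcal{G}_0)$ consists of $N$ $A$-cells, followed by $y$, followed by $N$ $B$-cells.
\end{enumerate}

\textbf{Rows for size $(2,2,0)$.}
The axiom is $A_0A_0B_0B_0$ and the rules are
$$(A_0A_0,\; A_0B_0,\; \eps) \qquad\text{and}\qquad (A_0A_0,\; s,\; \eps) \quad (s \in S').$$
Every word generated is balanced.
For~(ii), always insert after the last $A_0$: use the first rule $N-2$ times, then insert the letters of $y$ from last to first.

\textbf{Rows for size $(1,2,1)$.}
The axiom is $A_0B_0$.
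For $i \in \{0,1\}$ and $s,s' \in S'$, the rules are
$$(A_i,\, A_{1-i},\, B_i), \qquad (A_{1-i},\, B_{1-i},\, B_i), \qquad (A_i,\, E,\, B_i), \qquad (A_i,\, s,\, s').$$
By induction, every word generated consists of $A$-cells, then letters of $S'$, then $B$-cells, and insertions occur only after the last $A$-cell.
Until a letter of $S'$ appears, the site there alternates between the form $A_iB_i$, when the word is balanced, and $A_{1-i}B_i$, when it has one extra $A$-cell.
The first letter of $S'$ can enter only in the former situation, and no $A$-cell or $B$-cell is added afterwards.
This proves~(i).
For~(ii), alternate the first two kinds of rule $N-1$ times each, then insert the letters of $y$ from last to first.

\textbf{Excluding losses.}
Suppose that a balanced row of length $k$ is weakly accepted, with witnesses $(x_i,y_i)$.
Since $y_0 = \eps$,
$$0 \;\leq\; |y_k| \;=\; \sum_{i=1}^k \bigl(|y_i| - |x_i|\bigr) - \sum_{i=1}^k \bigl(|y_{i-1}| - |x_i|\bigr).$$
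The first sum is zero because the row is balanced.
Every term of the second is non-negative because $x_i \sqsubseteq y_{i-1}$.
So $x_i = y_{i-1}$ for all $i$, and the row is accepted.

\textbf{Combining the pieces.}
Obtain $\mathcal{G}$ and $R$ from Theorem~\ref{thm:simulation}, and let $R' = R \cap \pi_S^{-1}(Y)$.
By~(i) and the previous paragraph,
$$\pi_S(L(\mathcal{G}) \cap R') = L(\mathcal{G}_0) \cap Y \cap \Acc(\mathcal{P}).$$
A balanced row in $Y$ with $N$ $A$-cells and middle part $IwC^mE$ is accepted exactly when $N > |w|$ and $p_0w\square^{N-1-|w|}$ can be rewritten in $m$ moves to a word containing $p_{\rm acc}$.
With~(ii), this gives $\pi_\Sigma(L(\mathcal{G}) \cap R') = L$.
Since $\mathcal{G}$ is anchored, Lemma~\ref{lem:filter} completes the proof.
\end{proof}

Without the count, the same simulation still captures computations that are allowed to lose messages.
A \emph{lossy channel system} is a finite automaton whose transitions append a message to a queue or remove one from its front, and which may also lose any queued message at any time.
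A configuration is a word $qx$, where $q$ is a state and $x$ is the content of the queue.
Deciding whether a given configuration is reachable from the initial state $q_0$ with an empty queue is $\HAck$-hard, by a theorem of Chambart and Schnoebelen~\cite{CS} (see~\cite{Sch} for this formulation).

\begin{theorem}
\label{thm:hard}
The filtering problem for size $(1,2,0)$ is $\HAck$-hard.
\end{theorem}

\begin{proof}
Take a lossy channel system, with disjoint sets of states and messages, and a target configuration $\tau$.
Define a pipeline with cells $I$, $C$, and $E$.
Let $T_I = \{(\eps,q_0)\}$ and $T_E = \{(\tau,\tau)\}$, and let $T_C$ relate each configuration to itself and to its one-step successors.
These relations have transducers of polynomial size.
Let $\mathcal{G}_0$ have the axiom $ICE$ and the rule $(IC,C,\eps)$.
It is anchored and generates $IC^+E$.

If $\tau$ is reachable, then some row of $IC^+E$ is accepted.
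Conversely, suppose that such a row is weakly accepted.
For $i \geq 2$, both $x_i$ and $y_{i-1}$ are configurations, so $x_i \sqsubseteq y_{i-1}$ means that $x_i$ is reached from $y_{i-1}$ by losing messages.
Hence $\tau$ is reachable.
So the grammar and language of Theorem~\ref{thm:simulation} satisfy $L(\mathcal{G}) \cap R \neq \emptyset$ if and only if $\tau$ is reachable.
\end{proof}

\section{Negative Results for Small Sizes}
\label{sec:negative}

We now prove that Theorem~\ref{thm:universal} cannot be improved (Theorem~\ref{thm:classification}) and has no analogue for quotients (Theorem~\ref{thm:quotient}).
The first lemma is well known~\cite{PRS}, and we include the construction for the sake of the time bound.

\begin{lemma}
\label{lem:cf}
A grammar of size $(n,1,1)$ can be converted in polynomial time into a context-free grammar with the same language.
\end{lemma}

\begin{proof}
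Insertions on different sides of a letter do not affect one another.
Using end markers $\vdash$ and $\dashv$, introduce a non-terminal $[a,b]$ for the words that can grow between adjacent symbols $a$ and $b$.
Its productions are $[a,b] \to \eps$ and
$$[a,b] \to [a,c_1]\,c_1\,[c_1,c_2] \cdots c_j\,[c_j,b]$$
for each rule $(u,c_1 \cdots c_j,v)$ with $u \in \{\eps,a\}$ and $v \in \{\eps,b\}$.
For each axiom $c_1 \cdots c_j$, the start symbol produces the same right-hand side with $a = {\vdash}$ and $b = {\dashv}$, read as $[{\vdash},{\dashv}]$ if $j=0$.
\end{proof}

Up to symmetry, the remaining sizes are $(1,\ell,0)$.

\begin{theorem}
\label{thm:decidable}
For every $\ell$, the filtering problem for size $(1,\ell,0)$ is in $\HAck$.
Moreover, no finite transducer maps the language of a grammar of this size onto $\{a^jb^j : j \geq 0\}$.
\end{theorem}

In such a grammar, each prefix of the final word develops independently of what follows it.
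So we can read the word from left to right and remember only the sequence of contexts that the current prefix offers over time.
Two lemmas make this precise.
We then apply the backward argument that Abdulla and Jonsson~\cite{AJ} gave for lossy channels.
Well-quasi-orders also underlie the decidability result of Motwani et al.~\cite{MPSV} for leftist grammars, a different one-sided model that includes deletion.

Fix a grammar $\mathcal{G}$ over $V$ of size $(1,\ell,0)$.
Let $U$ be the set of words over $V$ of length at most $\ell$, and let $\suf(p)$ be the longest suffix of $p$ in $U$.
For $u \in U$ and $c \in V$, put $u \cdot c = \suf(uc)$.
Say that $u$ \emph{permits} $c$ if there is a rule $(u',c,\eps)$ with $u'$ a suffix of $u$.
A \emph{history} is a sequence $\langle u_1,\dots,u_m\rangle$ of elements of $U$, regarded as a word over the finite alphabet $U$.

The \emph{history automaton} has infinitely many states $(\beta,H)$, where $\beta$ is a suffix of an axiom and $H$ is a history.
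The initial states are $(\alpha,\langle\eps\rangle)$ for the axioms $\alpha$, and a state is final if $\beta = \eps$.
There are two kinds of transition on a letter $c$:
\begin{align*}
(c\beta,\langle u_1,\dots,u_m\rangle) &\to (\beta,\langle u_1 \cdot c,\dots,u_m \cdot c\rangle), \\
(\beta,\langle u_1,\dots,u_m\rangle) &\to (\beta,\langle u_1,\dots,u_i,\ u_i \cdot c,\dots,u_m \cdot c\rangle) \quad\text{if $u_i$ permits $c$.}
\end{align*}

\begin{lemma}
\label{lem:history}
The history automaton accepts $L(\mathcal{G})$.
\end{lemma}

\begin{proof}
We prove by induction on $|p|$ that reading $p$ can lead to $(\beta,H)$ if and only if there is a derivation $p_1 \Rightarrow \dots \Rightarrow p_m = p$ such that $p_1\beta$ is an axiom and $H = \langle \suf(p_1),\dots,\suf(p_m)\rangle$.
This is immediate for $p = \eps$.

Consider a derivation of $pc$.
No step inserts to the right of the final occurrence of $c$, so no step uses it as context.
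Erasing it, together with the step that inserts it if there is one, leaves a derivation $p_1 \Rightarrow \dots \Rightarrow p_m = p$.
The original derivation is therefore one of
$$p_1c \Rightarrow \dots \Rightarrow p_mc \qquad\text{or}\qquad p_1 \Rightarrow \dots \Rightarrow p_i \Rightarrow p_ic \Rightarrow \dots \Rightarrow p_mc,$$
where in the second case $\suf(p_i)$ permits $c$.
Conversely, every sequence of either form built from a derivation of $p$ is a derivation of $pc$.
The two forms correspond exactly to the two kinds of transition.
\end{proof}

\begin{lemma}
\label{lem:monotone}
Suppose that $(\beta,H) \to (\beta',H')$ on the letter $c$, and let $K' \sqsubseteq H'$.
Then there is a history $K \sqsubseteq H$ with $|K| \leq |K'|+1$ such that every state $(\beta,J)$ with $K \sqsubseteq J$ has a transition on $c$ to some $(\beta',J')$ with $K' \sqsubseteq J'$.
\end{lemma}

\begin{proof}
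Each entry of $H'$ arises from an entry $u_j$ of $H$, as $u_j$ or as $u_j \cdot c$.
Fix an embedding of $K'$ in $H'$, and let $K$ consist of the entries of $H$ from which the embedded entries arise.
For a transition of the second kind, also include its permitting entry $u_i$.
Given an embedding of $K$ in $J$, apply a transition of the same kind to $(\beta,J)$, using the image of $u_i$ as the permitting entry in the second case.
The embedding preserves order, including order relative to $u_i$, so all entries of $K'$ reappear in order.
\end{proof}

Taking $K' = H'$ shows that the automaton is \emph{monotone}: if $H \sqsubseteq J$, then $(\beta,J)$ accepts every word that $(\beta,H)$ accepts.

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
\textbf{Filtering.}
Form the product of the history automaton with an automaton for $R$ without $\eps$-transitions.
Write its states as $(\sigma,H)$, where $\sigma$ records $\beta$ and the state of the second automaton, and ranges over a finite set $\Theta$.
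Suppose that a shortest word of $L(\mathcal{G}) \cap R$ has length $N$.
Number an accepting path for it backwards:
$$(\sigma_N,H_N) \to \dots \to (\sigma_1,H_1) \to (\sigma_0,H_0).$$
Let $K_0$ be the empty history.
Lemma~\ref{lem:monotone} successively gives $K_j \sqsubseteq H_j$ with $|K_j| \leq j$ such that every state $(\sigma_j,J)$ with $K_j \sqsubseteq J$ accepts a word of length~$j$.

If $\sigma_i = \sigma_j$ and $K_i \sqsubseteq K_j$ for some $i<j$, then $(\sigma_j,H_j)$ accepts a word of length $i$.
So $L(\mathcal{G}) \cap R$ contains a word of length $N-j+i$, a contradiction.
Hence the words $\sigma_jK_j$ form a bad sequence over the disjoint union of $\Theta$ and $U$, and Theorem~\ref{thm:length} gives $N \leq F_{\omega^\omega}(e(|\Theta|+|U|))$.
Each step of a derivation lengthens the word, so it suffices to guess and check a derivation with at most this many steps.
This places the problem in $\HAck$.

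\textbf{Transductions.}
Suppose that a transducer, writing at most one letter per transition, maps $L(\mathcal{G})$ onto $\{a^jb^j : j \geq 0\}$.
Form its product with the history automaton.
For each $j$, choose an accepting path with output $a^jb^j$ and a state $(\sigma_j,H_j)$ on it at which exactly $a^j$ has been written.
By Higman's lemma, $\sigma_i = \sigma_j$ and $H_i \sqsubseteq H_j$ for some $i<j$.
By monotonicity, some accepting path has output $a^jb^i$, a contradiction.
\end{proof}

Combining these bounds with the constructions of Section~\ref{sec:positive} gives the classification.

\begin{theorem}
\label{thm:classification}
A size $(n,\ell,r)$ is universal if and only if it is coordinatewise at least one of $(1,2,1)$, $(1,1,2)$, $(2,2,0)$, and $(2,0,2)$.
The same holds if the inverse morphism is replaced by an intersection with a local language, or if the whole decoding is replaced by a finite transducer.
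The filtering problem is undecidable for these sizes, solvable in polynomial time if $\ell,r \leq 1$, and $\HAck$-complete otherwise.
\end{theorem}

\begin{proof}
By symmetry, assume that $\ell \geq r$.
Each decoding in the statement is realized by a finite transducer.
If $\ell \leq 1$, apply Lemma~\ref{lem:cf}: finite transducers preserve context-freeness, and the intersection of a context-free grammar with a finite automaton can be tested for emptiness in polynomial time.
If $\ell \geq 2$, $n = 1$, and $r = 0$, apply Theorems~\ref{thm:hard} and~\ref{thm:decidable}.
Otherwise the size is at least $(1,2,1)$ or $(2,2,0)$, and Theorem~\ref{thm:universal} applies.
As that theorem is effective, it also reduces non-emptiness for Turing machines to the filtering problem.
\end{proof}

We turn to quotients, where the decoded word must appear unbroken at one end of the generated word.
Verlan, Fernau, and Kuppusamy~\cite{VFK} prove that every recursively enumerable language is a left quotient, and also a right quotient, of the language of some grammar of size $(2,2,2)$ by a regular language.
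So the next theorem determines exactly which sizes have this property.

\begin{theorem}
\label{thm:quotient}
If $\mathcal{G}$ has size $(n,\ell,r)$ with $\min(n,\ell,r) \leq 1$, then $\{a^{4^k} : k \geq 0\}$ is neither a left nor a right quotient of $L(\mathcal{G})$ by a regular language.
\end{theorem}

\begin{proof}
By symmetry, it suffices to consider the left quotient by a regular language $R$.
Suppose that it equals $\{a^{4^k} : k \geq 0\}$.
For each $k$, fix $z_k \in R$ and a derivation $\mathcal{D}_k$ of $z_ka^{4^k}$ from an axiom.
Call the occurrences that end up in $z_k$ \emph{head} letters and the others \emph{tail} letters.
At all times, the head letters precede the tail letters.

\textbf{Every step inserts a head letter.}
Suppose that a step inserts only tail letters, say $a^i$ with $i \geq 1$.
Everything to the right of the insertion point is a power of $a$, so the rule can be applied at that point $j$ more times, for any $j$.
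The effect is the same as appending $a^{ij}$ to the word, which disables none of the remaining steps.
So $z_ka^{4^k+ij} \in L(\mathcal{G})$ for all $j \geq 0$.
This is impossible, as the powers of~4 contain no infinite arithmetic progression.

It follows that every insertion takes place to the left of all tail letters already present.
If $n = 1$, it also follows that all tail letters belong to the axiom, which is false for large $k$.
So we may assume that $\min(\ell,r) \leq 1$.

\textbf{Cutting the derivations.}
Consider only $k$ such that $4^{k-1}$ exceeds $n$, $r$, and the length of every axiom.
Interrupt $\mathcal{D}_k$ as soon as it has at least $4^k/2$ tail letters.
The word is then $p_kb_ka^{i_k}$, where $b_k$ is the last head letter and
$$0 \leq i_k - 4^k/2 < n.$$
From here on, the word has the form $x\,b_k\,y\,a^{i_k}$.
Each remaining step is a \emph{left step}, which changes $x$, or a \emph{right step}, which changes $y$.
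The left steps take $x$ from $p_k$ to some $p_k'$, and the right steps take $y$ from $\eps$ to $q_ka^{4^k-i_k}$, where $z_k = p_k'b_kq_k$.
Whether a step applies does not depend on the value of $i_k$, since $i_k \geq r$.

Restrict to an infinite set of $k$ for which $b_k$ is the same symbol $b$, and for which $p_k'b$ leads to the same state of a deterministic automaton for $R$.
We claim that for some $d \neq e$ in this set, the left steps of $\mathcal{D}_d$ can be interleaved with the right steps of $\mathcal{D}_e$, starting from $p_dba^{i_d}$.

\textbf{The case $r \leq 1$.}
Whether a left step applies depends only on $x$.
Whether a right step applies depends only on $y$ and the longest suffix of $xb$ of length at most $\ell$.
Let $H_k$ list the values of this suffix at the interruption and after each left step of $\mathcal{D}_k$.
By Higman's lemma, $H_e \sqsubseteq H_d$ for some $e<d$.
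Perform the left steps of $\mathcal{D}_d$.
On reaching the image of an entry of $H_e$, pause to perform the right steps that $\mathcal{D}_e$ performs while at that entry.
All of these steps apply.

\textbf{The case $\ell \leq 1$.}
Whether a right step applies depends only on $y$.
Whether a left step applies depends only on $x$ and the prefix of $bya^r$ of length~$r$.
Let $H_k$ list the values of this prefix at the interruption and after each right step of $\mathcal{D}_k$.
By Higman's lemma, $H_d \sqsubseteq H_e$ for some $d<e$.
Perform the right steps of $\mathcal{D}_e$, pausing in the same way for the left steps of $\mathcal{D}_d$.

\textbf{The contradiction.}
In both cases we derive $p_d'bq_ea^N$ with $N = 4^e - i_e + i_d$.
The prefix $p_d'bq_e$ is in $R$ because $p_e'bq_e$ is, so $N$ is a power of~4.
But $N$ differs from $(4^d+4^e)/2$ by less than $n$.
For $m = \max(d,e)$, we have $n < 4^{m-1}$ and
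$$\tfrac{1}{2} \cdot 4^m < (4^d+4^e)/2 \leq \tfrac{5}{8} \cdot 4^m.$$
So $4^{m-1} < N < 4^m$, a contradiction.
\end{proof}

\section{Open Problems}

Theorems~\ref{thm:classification} and~\ref{thm:quotient} determine which sizes can carry out arbitrary computations, but not how efficiently.
Each of our sweeps doubles the word, so the words used in Theorem~\ref{thm:universal} are exponentially long in the space used by the simulated machine.
Can grammars of size $(1,2,1)$ or $(2,2,0)$ represent each accepted input by a word of length polynomial in the machine's running time?

Our alphabets also depend on the language represented.
Encoding letters as blocks lengthens the contexts, so it is not clear which sizes remain universal if only a fixed number of auxiliary letters is allowed.

Finally, the sizes $(1,\ell,0)$ with $\ell \geq 2$ all have equally hard filtering problems.
We expect that after decoding they also describe the same languages:

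\begin{conjecture}
For every $\ell$, the language of any grammar of size $(1,\ell,0)$ is the image under a finite transducer of the language of a grammar of size $(1,2,0)$.
\end{conjecture}

\end{document}
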